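\documentclass[10pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\lcw}{\operatorname{lcw}}
\newcommand{\size}[1]{\lVert #1\rVert}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc Linear Clique-Width of Cographs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Korpelainen, and Vatter showed that the quasi-threshold graphs and their complements are the only obstructions to bounded linear clique-width in hereditary classes of cographs. We give a short, self-contained proof of both directions of their theorem. Each direction is a single induction, and neither uses well-quasi-ordering, modular decomposition, or universal graphs.
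\end{abstract}

\section{Introduction}

Clique-width, which originates in the work of Courcelle, Engelfriet, and Rozenberg~\cite{CER}, counts the labels needed to assemble a graph from smaller pieces. Our subject is its linear variant (see Gurski and Wanke~\cite{GW} and Lozin and Rautenbach~\cite{LR}), in which the vertices must arrive one at a time.

An \emph{lcw expression} builds a graph from nothing by a sequence of steps, each of which does one of the following:
\begin{itemize}
\item inserts a vertex and gives it a label,
\item for two different labels $i$ and $j$, makes every vertex labeled $i$ adjacent to every vertex labeled $j$, or
\item changes every occurrence of a label $i$ to a label $j$.
\end{itemize}
The \emph{linear clique-width} $\lcw(G)$ is the least number of labels in an lcw expression that builds $G$.

We write $G\cup H$ for the disjoint union of $G$ and $H$, and $G\ast H$ for their \emph{join}, in which additionally every vertex of $G$ is adjacent to every vertex of $H$. Two families of graphs concern us.
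\begin{itemize}
\item The \emph{quasi-threshold graphs} form the smallest family that includes $K_1$ and is closed under disjoint unions and under the operation $H\mapsto K_1\ast H$.
\item The \emph{cographs} form the smallest family that includes $K_1$ and is closed under disjoint unions and joins.
\end{itemize}
It follows readily from this definition that complements and induced subgraphs of cographs are cographs (see also~\cite{BLS}). Moreover, a cograph on two or more vertices is either disconnected or a join, and in the latter case its complement is disconnected.

Gurski and Wanke~\cite{GW} proved that cographs can have arbitrarily large linear clique-width, and the classes of cographs in which this happens were later identified exactly.

\begin{theorem}[Brignall, Korpelainen, and Vatter~\cite{BKV}]
\label{thm-main}
Let $\C$ be a hereditary class of cographs. Linear clique-width is bounded on $\C$ precisely when $\C$ omits both some quasi-threshold graph and the complement of some quasi-threshold graph.
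\end{theorem}

The proof in~\cite{BKV} obtains unboundedness from an analysis of optimal lcw expressions and their ``sink'' labels. It obtains boundedness from a minimal counterexample, using atomic classes and Damaschke's theorem~\cite{Dam} that cographs are well-quasi-ordered. Two more general results have appeared since. Boja\'nczyk and Ohlmann~\cite{BO} used logical methods to find unavoidable induced subgraphs in all classes of bounded clique-width and unbounded linear clique-width. Closest to the present paper, Brignall, Opler, and Vatter~\cite{BOV} extended Theorem~\ref{thm-main} to classes whose prime graphs have bounded linear clique-width, and did so without well-quasi-ordering. When restricted to cographs, their proof loses its prime cases, but it still passes through a sequence of universal graphs, several bounds on inflations, and a separate treatment of small cases. It also quotes the unboundedness direction from~\cite{BKV}.

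We prove Theorem~\ref{thm-main}, though not these generalizations, from the definitions. For unboundedness we count neighborhoods across a cut. This requires no information about optimal expressions, and it handles a graph and its complement together. For boundedness we follow~\cite{BOV} in paying labels to pass to a smaller excluded graph. The simplification comes from splitting off just one component, and from working directly with whichever quasi-threshold graph is excluded. The two cases of the argument are then the two operations that define quasi-threshold graphs.

All graphs below are finite, simple, and nonempty. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and that $G$ \emph{avoids} $H$ otherwise. A class is \emph{hereditary} if it includes every graph contained in one of its members.

\section{Quasi-Threshold Graphs and Their Complements Need Many Labels}

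Given an ordering of the vertices of $G$, a \emph{cut} is a partition $(X,Y)$ of $V(G)$ into nonempty sets with all of $X$ preceding all of $Y$. The \emph{trace} of a vertex $x\in X$ is its set of neighbors in $Y$, and the \emph{width} of the cut is the number of distinct nonempty traces. Apart from ignoring the empty trace, this is the quantity behind Gurski's neighborhood-width~\cite{Gur}, and our first observation is standard.

\begin{proposition}
\label{prop-cut}
If every ordering of $V(G)$ has a cut of width at least $k$, then $\lcw(G)\ge k$ and $\lcw(\overline{G})\ge k$.
\end{proposition}
\begin{proof}
Take an lcw expression for $G$ or for $\overline{G}$, order the vertices as it inserts them, and choose a cut $(X,Y)$ of width at least $k$ in $G$. Pause the expression just after the last vertex of $X$ is inserted. Two vertices that share a label now will share a label from now on, so they end up with the same neighbors, and the same non-neighbors, in $Y$. Whichever graph is being built, they therefore have the same trace in $G$. Hence at least $k$ labels appear on $X$.
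\end{proof}

Define quasi-threshold graphs by $T_1=K_2$ and
\[
T_{k+1}=K_1\ast(T_k\cup T_k\cup T_k).
\]
To find a wide cut we look at the middle one of the three copies. This device is classical for the pathwidth of trees (see Ellis, Sudborough, and Turner~\cite{EST}). It has also been applied to linear rank-width, by Adler and Kant\'e~\cite{AK} for trees and by Adler, Kant\'e, and Kwon~\cite{AKK} for distance-hereditary graphs.

\begin{proposition}
\label{prop-three}
Every ordering of $V(T_k)$ has a cut of width at least $k$.
\end{proposition}
\begin{proof}
This is clear for $k=1$. Fix an ordering of $V(T_{k+1})$, and let $z$ be the vertex joined to the three copies of $T_k$. By induction, the ordering of each copy has a cut of width at least $k$ in that copy. Extend these to three cuts of the whole ordering, name the copies $A$, $B$, $C$ in the order in which their cuts occur, and let $(X,Y)$ be the cut belonging to $B$. Then $X$ includes a vertex $a$ of $A$, and $Y$ includes a vertex $c$ of $C$. Furthermore, there are vertices $b_1,\dots,b_k$ of $B$ in $X$ whose traces meet $B$ in distinct nonempty sets.

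If $z\in X$, then the trace of $z$ includes $c$, while the trace of no $b_i$ does. If $z\in Y$, then the trace of $a$ includes $z$ and misses $B$, while the trace of every $b_i$ meets $B$. Either way we have found one more nonempty trace, so $(X,Y)$ has width at least $k+1$.
\end{proof}

Together these propositions give the first half of Theorem~\ref{thm-main}.

\begin{corollary}
\label{cor-unbounded}
For every $k\ge 1$, both $T_k$ and $\overline{T_k}$ have linear clique-width at least $k$.
\end{corollary}

\section{Disjoint Unions and Joins}

The other half rests on two facts about a graph made of two parts. The first is that only the part built second costs an extra label; compare~\cite[Propositions 3.3 and 3.5]{BOV}.

\begin{proposition}
\label{prop-glue}
If two graphs have linear clique-width at most $k$, and one of them has linear clique-width at most $k-1$, then their disjoint union and their join have linear clique-width at most $k$.
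\end{proposition}
\begin{proof}
Call the graphs $A$ and $B$, where $\lcw(B)\le k-1$. Build $A$ with the labels $1,\dots,k$, change all of its labels to $k$, and then build $B$ with the labels $1,\dots,k-1$. This yields $A\cup B$. Adding the edges between label $k$ and each of the other labels yields $A\ast B$.
\end{proof}

The second fact will supply the cheaper part. Measure a graph $H$ by
\[
\size{H}=|V(H)|+\omega(H),
\]
where $\omega(H)$ is the number of vertices in a largest clique. This measure drops when we pass to a proper induced subgraph, and it also drops when we replace $K_1\ast H$ by $K_1\cup H$. The use of a disconnected graph to force a join, in the second case below, goes back to~\cite[Lemma 4.1]{BKV} and also appears in~\cite{BOV}.

\begin{lemma}
\label{lem-smaller}
Let $A$ be a connected cograph and $B$ a graph. If $A\cup B$ avoids a quasi-threshold graph $H$, then $A$ or $B$ avoids a quasi-threshold graph $H'$ with $\size{H'}<\size{H}$.
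\end{lemma}
\begin{proof}
Since $H\neq K_1$, it arises from smaller quasi-threshold graphs in one of two ways.

If $H=H_1\cup H_2$, then $A$ avoids $H_1$ or $B$ avoids $H_2$, and we take $H'$ to be $H_1$ or $H_2$ accordingly.

If $H=K_1\ast H_0$, we claim that $A$ avoids $H'=K_1\cup H_0$. Otherwise $A$ is a connected cograph on at least two vertices, and hence a join. Being disconnected, a copy of $H'$ lies within one side of this join. Its copy of $H_0$ and any vertex of the other side then induce $H$, a contradiction.
\end{proof}

\section{The Remaining Half of Theorem~\ref{thm-main}}

We bound the linear clique-width of a cograph and of its complement simultaneously, which lets us assume that the cograph is disconnected.

\begin{proposition}
\label{prop-bound}
Let $G$ be a cograph, and let $H$ and $J$ be quasi-threshold graphs. If $G$ avoids $H$ and $\overline{G}$ avoids $J$, then both $G$ and $\overline{G}$ have linear clique-width at most $k=\size{H}+\size{J}$.
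\end{proposition}
\begin{proof}
We use induction on $|V(G)|$, for all $H$ and $J$ at once; the case $G=K_1$ is trivial. For larger $G$, after exchanging $(G,H)$ with $(\overline{G},J)$ if necessary, we may assume that $G$ is disconnected. Write $G=A\cup B$, where $A$ is one component and $B$ is the rest.

The cographs $A$ and $B$ avoid $H$ and their complements avoid $J$, so by induction all four of these graphs have linear clique-width at most $k$. By Lemma~\ref{lem-smaller}, one of $A$ and $B$ avoids a quasi-threshold graph $H'$ with $\size{H'}<\size{H}$. By induction with $H'$ in place of $H$, that graph and its complement have linear clique-width at most $k-1$. Now apply Proposition~\ref{prop-glue} to $G=A\cup B$ and to $\overline{G}=\overline{A}\ast\overline{B}$.
\end{proof}

In particular, a cograph that avoids a quasi-threshold graph on $s$ vertices and the complement of one on $t$ vertices has linear clique-width at most $2(s+t)$. It remains only to put the two halves together.

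\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\C$ includes every quasi-threshold graph, or the complement of every quasi-threshold graph, then linear clique-width is unbounded on $\C$ by Corollary~\ref{cor-unbounded}. Otherwise there are quasi-threshold graphs $H$ and $J$ with $H\notin\C$ and $\overline{J}\notin\C$. As $\C$ is hereditary, every $G\in\C$ avoids $H$ and has a complement that avoids $J$. Proposition~\ref{prop-bound} then gives $\lcw(G)\le\size{H}+\size{J}$.
\end{proof}

\end{document}
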